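\documentclass[prd,aps,eqsecnum]{revtex4}
\usepackage{amsmath}
\newcommand{\F}{{\cal F}}
\newcommand{\Sp}{{\cal P}}
\newcommand{\sgn}{\operatorname{sgn}}
\begin{document}
\title{Quantum fluctuations of the flux of energy on the apparent horizon}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
By quantizing the linearized Einstein equations we determine the fluctuations of the energy flux on the apparent horizon of a homogeneous and isotropic universe, with no assumption of near equilibrium. For a flat universe with constant equation of state $w$ and sound speed $c$ we obtain the vacuum spectrum in closed form. The white noise previously inferred by the Landau-Lifshitz method is its low-frequency limit for $w\to-1$ and $c=1$, and fails in general. For any expansion history and spatial curvature, the flux at different times has a commutator that does not depend on the state. We find it exactly when the horizon is supersonic, as in the $\Lambda$CDM and radiation dominated universes, and up to a bounded term when it is subsonic. It gives the quantum lower limit on the flux that the classical treatment left open. In the radiation era the noise is governed by the temperature of the fluid rather than by that of the horizon.
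\end{abstract}
\maketitle

\section{Introduction}
Horizons supply the firmest evidence that gravity and thermodynamics are related. Black holes and de Sitter space have an entropy and a temperature \cite{bek,haw,gh}. The Clausius relation, imposed on local horizons or on the apparent horizon of a Friedmann-Robertson-Walker (FRW) universe, returns the gravitational field equations \cite{jac,caikim}. These statements concern mean values. A thermodynamic system must also fluctuate by an amount tied to its dissipation, so fluctuations offer an independent test.

Mimoso and Pav\'on \cite{mp} applied the method of Landau and Lifshitz (LL) \cite{ll} to the energy flux on the apparent horizon, and obtained a white noise proportional to $H(\rho+p)/\rho$. Their argument is classical and requires near equilibrium, which excludes the radiation era. It also takes the fluctuation-dissipation relation at the horizon temperature as an input. They derived a lower limit on the flux and left open the stronger limit that they expected in the quantum regime.

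The closest dynamical study is that of Frolov and Kofman \cite{fk}. They computed the first-order changes of the area and the flux due to inflaton perturbations, and argued from the long modes that the area performs a random walk. Stochastic inflation obeys a fluctuation-dissipation relation at the de Sitter temperature when the sound speed is unity \cite{tw,rig}, and Creminelli {\it et al.} \cite{cre} have examined thermality along a comoving worldline in de Sitter space. Fluctuations of the horizon energy have been evaluated in the canonical ensemble \cite{kom,kri}. Uncertainty relations are known for the area of causal diamonds \cite{chz} and for energy transfer across Killing horizons \cite{bas}. To our knowledge, neither the spectrum nor the commutator of the flux on an evolving cosmological horizon has been obtained.

In this work we derive both, with the fluctuations of the metric included. The main results are the spectrum (\ref{spec}), the commutator (\ref{comm}) and the uncertainty relation (\ref{floor}). We work to first order in the perturbation. The correlations are then of order $\hbar/G$, as in Ref. \cite{mp}, and we make no expansion in slow-roll parameters or in frequency.

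\section{Fluctuations on the apparent horizon}
We first recall the background. With the speed of light and Boltzmann's constant set to unity, the metric is $a^2(-d\eta^2+d\chi^2+r^2d\Omega^2)$, where $r=\sin\chi,\ \chi,\ \sinh\chi$ for $k=1,0,-1$. Let
\begin{equation}
R=ar,\qquad C=\frac{dr}{d\chi}=\sqrt{1-kr^2},\qquad h=\rho+p,\qquad w=\frac p\rho .
\end{equation}
We assume $H>0$ and $h>0$. The apparent horizon lies where $C=HR$, that is, at $R_H=(H^2+k/a^2)^{-1/2}$. Differentiating this condition and using the Friedmann equations gives its velocity through the medium,
\begin{equation}
v\equiv\frac{d\chi_H}{d\eta}=\frac{1+3w}{2}.
\end{equation}
The mean flux, denoted $-\dot E$ in Ref. \cite{mp}, is
\begin{equation}
\F=4\pi R_H^2\,h\,HR_H=\frac{(1+v)HR_H}{G}.\label{mean}
\end{equation}
The horizon entropy grows at the rate $\F/T_H$, with $T_H=\hbar/2\pi R_H$. The LL method therefore predicts
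\begin{equation}
\langle\delta\F(t_1)\,\delta\F(t_2)\rangle_{\rm LL}=2T_H\F\,\delta(t_1-t_2)
=\frac{3\ell_P^2}{2\pi G^2}\,H\,\frac{\rho+p}{\rho}\,\delta(t_1-t_2).\label{LL}
\end{equation}
Equation (2.8) of Ref. \cite{mp} is smaller by a factor $4\pi$, which comes from the last member of their Eq. (2.7). All comparisons below refer to (\ref{LL}).

{\it The perturbed flux.} We take the matter to be a field $\phi$ with Lagrangian $P(X,\phi)$, where $X=-\frac12(\nabla\phi)^2$, and with sound speed $0<c\le1$ given by $c^2=P_X/\rho_X$ \cite{gm}. This covers quintessence and irrotational barotropic fluids. We also allow irrotational dust, for which $c=0$ and $\phi$ is proper time along the flow \cite{bk}. A cosmological constant may be included in $\rho$ and $p$. Both $w$ and $c$ may depend on time.

At first order, a rotation-invariant quantity depends only on the spherically symmetric part of the perturbation, and that part decouples from the rest. We use as coordinates the areal radius $R$ and the time $t$ at which the background field takes the local value of $\phi$. For $k=1$ they cover the hemisphere $C>0$, which contains the horizon. Let $N$ be the lapse, $u^a$ the matter velocity and $e^a$ the outward unit vector orthogonal to it. Put $U=u^a\nabla_aR$, $\gamma=e^a\nabla_aR$ and $D=u^a\nabla_a=N^{-1}\partial_t+U\partial_R$. The Einstein equations for the Misner-Sharp mass $M$ read \cite{ms}
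\begin{equation}
\gamma^2=1+U^2-\frac{2GM}{R},\quad \partial_RM=4\pi R^2\rho,\quad
DM=-4\pi R^2pU,\quad D\gamma=U\gamma\,\partial_R\ln N.\label{MS}
\end{equation}
In the background $N=1$, $U=HR$ and $\gamma=C$.

The energy $M$ is associated with the Kodama vector $K^a=\gamma u^a-Ue^a$ \cite{kod,hay}. On the horizon $2GM=R$ and $U=\gamma$, so the covariant flux is
\begin{equation}
-K^a\nabla_aM=4\pi R^2T_{ab}K^aK^b=4\pi R^2hU^2.\label{kodama}
\end{equation}
We define $\F(t)$ as this scalar, evaluated where the horizon meets the slice $t$, and divided by the background value $HR_H$ of $K^a\nabla_at$. The definition is gauge invariant and reduces to (\ref{mean}). Other extensions of (\ref{mean}), such as the energy per unit proper time of the matter, would change the coefficients in Eq. (\ref{O}) below but not the method.

Let $m=\delta M$, with all perturbations taken at fixed $t$ and $R$. A dot and a prime denote $\partial_t$ and $\partial_\eta$ at fixed $\chi$. Since $\delta\phi=0$, we have $\delta p=c^2\delta\rho=-h\,\delta N$. Equations (\ref{MS}) become
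\begin{gather}
C\,\delta\gamma=HR\,\delta U-\frac{Gm}{R},\qquad
\partial_Rm=4\pi R^2\delta\rho,\qquad \dot m=-4\pi R^2h\,\delta U,\label{lin}\\
\delta\dot\gamma=HRC\,\partial_R\delta N+\frac{kR}{a^2C}(\delta U+HR\,\delta N).\label{lin2}
\end{gather}
Differentiate the first of (\ref{lin}) in time, insert the third and (\ref{lin2}), and use $\dot H=-4\pi Gh+k/a^2$. The result is
\begin{equation}
\delta\dot U+H\delta U+\frac{Gm}{R^2}=C^3\,\partial_R\frac{\delta N}{C}.
\end{equation}
We now express $\delta U$ and $\delta N$ through $m$, with $\partial_R=(aC)^{-1}\partial_\chi$. This leaves a single equation, valid for every $k$:
\begin{equation}
\left(\frac{m'}{W^2}\right)'-c^2\,\partial_\chi\left(\frac{\partial_\chi m}{W^2}\right)=\frac{4\pi Ga^2h}{W^2}\,m,
\qquad W^2\equiv4\pi R^2hC^2.\label{master}
\end{equation}
On the horizon, $W^2=HR_H\F$.

With $\phi$ and $R$ fixed by the gauge, only the radial metric component $\gamma^{-2}$ contributes to the canonical one-form. The latter equals $G^{-1}\int dR\,RU\gamma^{-2}\delta\gamma$ \cite{kuc}. By (\ref{lin}), the symplectic form is
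\begin{equation}
\frac1G\int dR\,\frac{R}{C^2}\,\delta U\wedge\delta\gamma=-\int\frac{dR}{C^3}\,\delta U\wedge m
=\int\frac{d\chi}{W^2}\,m'\wedge m .
\end{equation}
Canonical quantization thus gives
\begin{equation}
[m(\eta,\chi_1),m'(\eta,\chi_2)]=i\hbar W^2\delta(\chi_1-\chi_2).\label{ccr}
\end{equation}
Phantom matter would have $W^2<0$ and make $m$ a ghost, which accords with its exclusion in Ref. \cite{mp}.

The condition $2GM=R$, together with $8\pi G\rho R_H^2=3$, shows that the horizon is displaced by $\delta R_H=-Gm$. From (\ref{kodama}),
\[
\frac{\delta\F}{\F}=(1+c^2)\frac{\delta\rho}{h}+\frac{2\,\delta U}{HR_H}+\frac{4\,\delta R_H}{R_H}.
\]
Using (\ref{lin}) once more, we obtain
\begin{equation}
a\,\delta\F=O\equiv\left[(1+c^2)\,\partial_\chi m-2m'-4(1+v)\,aH\,m\right]_{\chi=\chi_H}.\label{O}
\end{equation}
Equations (\ref{master}), (\ref{ccr}) and (\ref{O}) determine the correlations of the flux in any state.

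{\it The spectrum.} Let $k=0$, and let $w$ and $c>0$ be constant, with $|v|\ne c$ and
\begin{equation}
-1<w<-\tfrac59\qquad\text{or}\qquad w>0.\label{range}
\end{equation}
Then $\F$ is constant, $aH=1/(v\eta)$, the horizon lies at $r=v\eta$, and $W=\sqrt{\F}\,r/(v\eta)$. For $\psi=m/W$, Eqs. (\ref{master}) and (\ref{O}) become
\begin{gather}
\psi''-c^2\left(\partial_r^2-\frac2{r^2}\right)\psi-\frac{\nu^2-\frac14}{\eta^2}\,\psi=0,\qquad
\nu=\left|\frac1v+\frac12\right|,\label{psi}\\
\frac{\delta\F}{H}=\sqrt{\F}\left[(1+c^2)\,r\partial_r-2v\,\eta\partial_\eta-(3-c^2+2v)\right]\psi\,\Big|_{r=v\eta}.\label{op}
\end{gather}
The vacuum is the state whose modes have positive frequency at short wavelengths. For $\eta<0$ the modes normalized by (\ref{ccr}) are
\begin{equation}
\psi_q=\tfrac12\sqrt{\pi\hbar\,q\,r|\eta|}\;J_{3/2}(qr)\,H^{(1)}_\nu(cq|\eta|),\qquad q>0,
\end{equation}
and for $\eta>0$ they are the complex conjugates. The two-point function is $\int_0^\infty dq\,\psi_q(1)\psi_q^*(2)$. It converges at small $q$ if and only if $\nu<5/2$, which is condition (\ref{range}).

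As for the worldline spectra of Ref. \cite{cre}, scale invariance suggests a Mellin transform in $q$. We use $H^{(1)}_\nu(z)=(2/\pi i)\,e^{-i\pi\nu/2}K_\nu(-iz)$ and formula 6.576.3 of Ref. \cite{gr}, which here reads
\begin{equation}
\int_0^\infty dq\,q^{-i\omega}K_\nu(\alpha q)J_{3/2}(qr)=
\frac{r^{3/2}\,\Gamma(A_+)\Gamma(A_-)}{2^{1+i\omega}\alpha^{5/2-i\omega}\,\Gamma(\frac52)}\,
{}_2F_1\!\left(A_+,A_-;\tfrac52;-\frac{r^2}{\alpha^2}\right).
\end{equation}
It holds for ${\rm Re}\,\alpha>0$ and $\nu<5/2$, with
\begin{equation}
A_\pm=\tfrac12\left(\tfrac52\pm\nu-i\omega\right).
\end{equation}
The usual convergence factor at large $q$ sets $\alpha=-i(c|\eta|+i0)$. Up to a phase independent of $\eta$ and $r$, we find for $\eta<0$
\begin{equation}
\int_0^\infty dq\,q^{-1/2-i\omega}\psi_q=\frac2{3\pi}\sqrt{\frac\hbar c}\,e^{\pi\omega/2}\,
\Gamma(A_+)\Gamma(A_-)\,|\eta|^{i\omega}\,Y(\xi),\label{mellin}
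\end{equation}
where $Y(\xi)=\xi\,{}_2F_1(A_+,A_-;\frac52;\xi)$ and $\xi=r^2/(c\eta)^2-i0$.

On $|\eta|^{i\omega}Y$, the operator $r\partial_r$ acts as $2\xi\partial_\xi$ and $\eta\partial_\eta$ acts as $i\omega-2\xi\partial_\xi$. Hence the bracket in (\ref{op}) turns $Y$ into
\begin{equation}
B(\omega)=\left[2(1+c^2+2v)\,\xi\frac{dY}{d\xi}-(3-c^2+2v+2iv\omega)\,Y\right]_{\xi=v^2/c^2-i0}.\label{B}
\end{equation}
We apply Parseval's identity for the Mellin transform and use $|\eta|\propto a^v$. For $\eta>0$ both the modes and the sign of $v$ are reversed, so in either case
\begin{gather}
\langle\delta\F(t_1)\,\delta\F(t_2)\rangle=H(t_1)H(t_2)\int_{-\infty}^\infty\frac{d\omega}{2\pi}\,
\Sp(\omega)\left[\frac{a(t_1)}{a(t_2)}\right]^{-i|v|\omega},\nonumber\\
\Sp(\omega)=\frac{4\hbar\F}{9\pi^2c}\,e^{\pi\omega}\,\bigl|\Gamma(A_+)\Gamma(A_-)B(\omega)\bigr|^2.\label{spec}
\end{gather}
This formula replaces (\ref{LL}). The physical frequency is $\Omega=|v|H\omega$.

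If the horizon is subsonic, $|v|<c$, then $\xi<1$ lies off the cut of ${}_2F_1$ and $B(-\omega)=B(\omega)^*$. Therefore
\begin{equation}
\Sp(-\omega)=e^{-2\pi\omega}\,\Sp(\omega).\label{kms}
\end{equation}
This is the Kubo-Martin-Schwinger condition, so the fluctuation-dissipation relation holds at all frequencies. Its temperature, however, is $|v|\,T_H$ rather than $T_H$. It is the temperature associated with dilatations, familiar from conformal theories \cite{arz}.

{\it Comparison with the LL result.} Consider the limit $w\to-1$ of $\Sp/\F$, in which $\nu\to\frac12$ and
\[
|\Gamma(A_+)\Gamma(A_-)|^2\to\frac{\pi^2\omega(1+\omega^2)}{4\sinh\pi\omega}.
\]
First let $c<1$, and put $n=1+i\omega$ and $y=c|\eta|+i0$. At $\nu=\frac12$,
\begin{equation}
y^{i\omega}Y=\frac{3}{2n(n-1)(n-2)}\left(\partial_r-\frac1r\right)\left[(y+r)^n-(y-r)^n\right],
\end{equation}
because both sides solve (\ref{psi}), are homogeneous of the same degree, and have the same leading term at small $r$. At $v=-1$ and $y=cr$, the bracket in (\ref{op}) maps $(\partial_r-1/r)(y\pm r)^n$ to $(n-1)(n-2)(y\pm r)^n/r$. Since $(c-1+i0)^n=-e^{-\pi\omega}(1-c)^n$, we get
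\begin{equation}
\frac{\Sp(\omega)}{\hbar\F}\to\frac{\omega}{4c\sinh\pi\omega}
\left[(1+c)^2e^{\pi\omega}+(1-c)^2e^{-\pi\omega}+2(1-c^2)\cos\left(\omega\ln\frac{1+c}{1-c}\right)\right].\label{ds}
\end{equation}
This violates (\ref{kms}). Thus the flux on a supersonic horizon is not thermal, although the two-point function on a comoving worldline is \cite{cre}.

For $c=1$ the limit takes $\xi\to1$, with $1-\xi\simeq2(1+v)$. The connection formula of ${}_2F_1$ gives
\[
Y\simeq\beta_1+\beta_2(1-\xi)^{i\omega},\qquad
\beta_1=\frac{\Gamma(\frac52)\,\Gamma(i\omega)}{[\Gamma(A_+)\Gamma(A_-)]^*}.
\]
The terms in $\beta_2$ cancel in (\ref{B}), which leaves $B\to2i\omega\beta_1$. The logarithmic case $\omega=0$ gives the limit of the same expression. So (\ref{ds}) holds also for $c=1$, where only its first term survives. The symmetrized spectrum in cosmic time is then
\begin{equation}
S(\Omega)=\F\,\hbar\Omega\,\coth\frac{\hbar\Omega}{2T_H}.\label{nyq}
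\end{equation}
This is Nyquist's formula, with the mean flux as the transport coefficient. For $\hbar\Omega\ll T_H$ it reduces to $2T_H\F$. The LL result (\ref{LL}) is thereby derived from the field equations in this limit.

Elsewhere it fails. For averages over many expansion times, (\ref{spec}) acts as a white noise of strength $H\Sp(0)/|v|$. Its ratio to the LL value is
\begin{equation}
\Theta=\frac{4}{9\pi c|v|}\,\bigl|\Gamma(A_+)\Gamma(A_-)B\bigr|^2_{\omega=0}.
\end{equation}
Three cases illustrate this, all of which meet the near-equilibrium criterion $(\rho+p)/\rho\le1$ of Ref. \cite{mp}.

(i) For $w\to-1$, Eq. (\ref{ds}) gives $\Theta=1/c$. This parallels the failure of detailed balance for $c\ne1$ in stochastic inflation \cite{tw}.

(ii) For $c=1$ and $w=-2/3$, we have $A_+=2$, $A_-=\frac12$ and $Y=\frac34[(1+\xi)\xi^{-1/2}\,{\rm artanh}\,\xi^{1/2}-1]$. Then $B=2-\frac32\ln3$ and $\Theta=\frac89B^2\simeq0.11$.

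(iii) For $c=1$ and $w\to-5/9$, we have $A_-\to0$ and $B\to4/27$, so $\Theta$ diverges.

{\it The quantum bound.} We return to arbitrary $k$, $w(t)$ and $c(t)$, and to an arbitrary state. For a real weight $f(t)$, define $\F_f=\int f\,\delta\F\,dt=\int fO\,d\eta$. If $f$ and $g$ are supported in an interval on which $|v|\ne c$, then
\begin{equation}
[\F_f,\F_g]=i\hbar\int dt\;\sigma\,HR_H\F\,(f\dot g-g\dot f)
+i\hbar\iint dt_1dt_2\,f(t_1)\,{\cal K}(t_1,t_2)\,g(t_2),\label{comm}
\end{equation}
with
\begin{equation}
\sigma=\frac1{4c}\left[\frac{(1+c)^4}{(c-v)|c-v|}+\frac{(1-c)^4}{(c+v)|c+v|}\right].\label{sigma}
\end{equation}
For dust, $\sigma$ is the limit $c\to0$ of this expression. If the horizon is supersonic, ${\cal K}$ vanishes identically. If it is subsonic and the interval is short enough, ${\cal K}$ is a bounded function fixed by the background.

To prove this, suppose first that $|v|>c$. The horizon segment is then spacelike with respect to the sound cones of (\ref{master}), and can be extended to a Cauchy curve for that equation. (For $k=1$, the commutator of distinct points vanishes by acoustic causality, so it suffices to treat short segments inside the hemisphere.) The conserved symplectic current has components $W^{-2}(m',\,-c^2\partial_\chi m)\wedge m$. Its flux through the segment is
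\[
\sgn(v)\int d\eta\;\Pi\wedge m,\qquad \Pi=W^{-2}(v\,m'+c^2\partial_\chi m).
\]
Along the horizon, therefore,
\begin{equation}
[m(\eta_1),\Pi(\eta_2)]=i\hbar\,\sgn(v)\,\delta(\eta_1-\eta_2),\qquad[m,m]=[\Pi,\Pi]=0.
\end{equation}
Write $m'$ and $\partial_\chi m$ in terms of $\Pi$ and the tangential derivative $dm/d\eta=m'+v\,\partial_\chi m$. Equation (\ref{O}) becomes
\begin{equation}
O=b_1\frac{dm}{d\eta}-b_2W^2\Pi-4(1+v)aH\,m,\qquad
b_1=\frac{(1+c^2)v+2c^2}{v^2-c^2},\quad b_2=\frac{1+c^2+2v}{v^2-c^2}.
\end{equation}
In $[\F_f,\F_g]$, the last term and the derivatives of $b_1$ cancel by antisymmetry. What remains is (\ref{comm}) with ${\cal K}=0$ and
\begin{equation}
\sigma=-\sgn(v)\,b_1b_2 .
\end{equation}
This coincides with (\ref{sigma}), as one sees by factoring the difference of squares there. The argument includes $c=0$.

Now suppose that $|v|<c$. Introduce $s=\int c\,d\eta$, $x^\pm=s\pm\chi$ and $\varphi=\sqrt c\,m/W$. By (\ref{master}) and (\ref{ccr}), $\varphi$ is a canonically normalized two-dimensional field of unit speed, with a potential that is smooth near the horizon. Take the interval short enough that the characteristic rectangle spanned by its end points avoids the center and, for $k=1$, the equator. Riemann's method \cite{ch} then gives
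\begin{equation}
[\varphi(x_1),\varphi(x_2)]=-\frac{i\hbar}4\left[\sgn(x_1^+-x_2^+)+\sgn(x_1^--x_2^-)\right]{\cal R}(x_1,x_2),\label{riem}
\end{equation}
where ${\cal R}$ is smooth and ${\cal R}(x,x)=1$. In these variables,
\begin{equation}
O=\frac W{\sqrt c}\left[(1-c)^2\,\partial_+\varphi-(1+c)^2\,\partial_-\varphi\right]+\text{a term proportional to }\varphi.\label{Opm}
\end{equation}
Apply this operator at both points of (\ref{riem}) and restrict to the horizon, where $dx^\pm/d\eta=c\pm v>0$. When two derivatives fall on the same sign function, they give $-2\delta'(x_1^\pm-x_2^\pm)$. These terms add up to $2i\hbar\,\sigma W^2\delta'(\eta_1-\eta_2)$, plus a multiple of $\delta(\eta_1-\eta_2)$. Every other term is either a multiple of $\delta(\eta_1-\eta_2)$ or a bounded function. Antisymmetry of the commutator fixes the coefficient of $\delta$, and (\ref{comm}) follows.

The coefficient $\sigma$ is simple in the cases of most interest. For dust, with or without a cosmological constant,
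\begin{equation}
\sigma=-\frac{8(2+3w)}{|1+3w|^3}.
\end{equation}
So (\ref{comm}) holds with ${\cal K}=0$ throughout the $\Lambda$CDM history, on either side of the instant at which acceleration begins. The Einstein-de Sitter universe has $\sigma=-16$ and the radiation dominated universe has $\sigma=-15$. Quintessence with $w<1/3$ has $\sigma=4/(1-v)^2$.

As $w\to-1$, $\sigma\to1$ for every $c$, and the first term of (\ref{comm}) takes the form of the algebra of null energy fluxes on a null plane \cite{ctt}. This limit also checks the two calculations against each other. Equation (\ref{ds}) gives $\Sp(\omega)-\Sp(-\omega)=2\hbar\F\omega$ for every $c$, which is (\ref{comm}) with $\sigma=1$.

Consider now two overlapping averages of the flux, each of duration $\tau$. Take $f=(\pi/2\tau)\sin(\pi t/\tau)$ on $[0,\tau]$ and zero elsewhere, and $g(t)=f(t-\tau/2)$. Both weights are nonnegative and have unit integral. On their overlap, $f\dot g-g\dot f=\pi^3/4\tau^3$. Robertson's inequality for the standard deviations then gives, in every state,
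\begin{equation}
\Delta\F_f\,\Delta\F_g\;\ge\;\frac{\pi^3\hbar}{16\,\tau^2}\,
\left|\,\overline{\sigma HR_H\F}\,\right|-\frac\hbar2\sup|{\cal K}|,\label{floor}
\end{equation}
where the bar is the time average over the overlap. For a supersonic horizon the last term is absent. If the right-hand side is nonzero the bound is then sharp, since a minimum-uncertainty Gaussian state of the pair $\F_f,\F_g$ attains it. For a subsonic horizon the last term stays bounded as $\tau\to0$.

Following Ref. \cite{mp}, we may require the fluctuations to be smaller than the mean flux, as the linear treatment itself does. For $\tau$ short compared with the background time scales and $\sigma\ne0$, Eq. (\ref{floor}) turns this requirement into
\begin{equation}
\F>\frac{\pi^3}{16}\,|\sigma|\,HR_H\,\frac{\hbar}{\tau^2}.\label{limit}
\end{equation}
The same requirement applied to (\ref{LL}) gives only $\F\gtrsim T_H/\tau$. The quantum limit is stronger by a factor of order $|\sigma|/(H\tau)$ in a flat universe, and it involves no temperature and no choice of state.

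{\it Hot matter.} Finally, suppose that the sound waves are in a thermal state at temperature $T$, with $c>0$ and $|v|\ne c$. We work to leading order for time lags much shorter than the background time scales. The two derivatives in (\ref{Opm}) are then independent chiral fields. At comoving wave number $q$, each has the symmetrized spectrum $(\hbar q/4)\coth(\hbar cq/2aT)$, and is seen on the horizon at frequency $\Omega=|c\pm v|\,q/a$. For any expansion history, therefore,
\begin{equation}
S(\Omega)\simeq\frac{\hbar\Omega\,HR_H\F}{4c}\sum_\pm\frac{(1\mp c)^4}{(c\pm v)^2}\,
\coth\frac{\hbar c\,\Omega}{2T|c\pm v|}.
\end{equation}
In the classical range $H\ll\Omega\ll T/\hbar$ this is white. For an ideal radiation fluid in a flat universe, $v=1$ and $c^2=1/3$, and it becomes
\begin{equation}
\langle\delta\F(t_1)\,\delta\F(t_2)\rangle\simeq22\,T\F\,\delta(t_1-t_2).
\end{equation}
The radiation era thus has a noise of the LL form, but with the temperature of the fluid in place of $T_H$.

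\section{Conclusions}
We have derived the fluctuations of the energy flux on the apparent horizon from the quantized, linearized Einstein equations. For constant $w$ and $c$ in a flat universe, their vacuum spectrum is Eq. (\ref{spec}). It confirms the thermodynamic picture of Ref. \cite{mp} for a slowly rolling field of unit sound speed, where it extends to the Nyquist formula (\ref{nyq}). It also shows how that picture is modified elsewhere. The vacuum noise on a subsonic horizon is thermal at the temperature $|1+3w|\,T_H/2$, and that on a supersonic horizon need not be thermal at all.

In general the size of the fluctuations depends on the state of the matter, so no formula involving only $H$, $\rho$ and $p$ can give it. The commutator (\ref{comm}) and the uncertainty relation (\ref{floor}) do depend on the background alone. They hold for any curvature, in the $\Lambda$CDM universe and in the radiation era, and they supply the quantum limit (\ref{limit}) on the flux.

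We have treated one dynamical matter component, together with a cosmological constant, at first order in the perturbation. At this order the noise vanishes with $\rho+p$ in de Sitter space, but terms quadratic in the fields need not vanish there. Those terms, mixtures of independent fluids, and the instants at which the horizon is exactly sonic remain to be studied.

\begin{thebibliography}{99}
\bibitem{bek} J. D. Bekenstein, Phys. Rev. D {\bf 7}, 2333 (1973).
\bibitem{haw} S. W. Hawking, Commun. Math. Phys. {\bf 43}, 199 (1975).
\bibitem{gh} G. W. Gibbons and S. W. Hawking, Phys. Rev. D {\bf 15}, 2738 (1977).
\bibitem{jac} T. Jacobson, Phys. Rev. Lett. {\bf 75}, 1260 (1995).
\bibitem{caikim} R.-G. Cai and S. P. Kim, JHEP 02 (2005) 050.
\bibitem{mp} J. P. Mimoso and D. Pav\'on, Phys. Rev. D {\bf 97}, 103537 (2018), arXiv:1805.02894.
\bibitem{ll} L. D. Landau and E. M. Lifshitz, {\it Fluid Mechanics} (Pergamon, Oxford, 1959).
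\bibitem{fk} A. Frolov and L. Kofman, JCAP 05 (2003) 009, arXiv:hep-th/0212327.
\bibitem{tw} A. J. Tolley and M. Wyman, JCAP 04 (2008) 028, arXiv:0801.1854.
\bibitem{rig} G. Rigopoulos, arXiv:1305.0229.
\bibitem{cre} P. Creminelli, J. Gamb\'in Egea, and F. Riccardi, arXiv:2612.22067.
\bibitem{kom} N. Komatsu, Phys. Rev. D {\bf 105}, 043534 (2022).
\bibitem{kri} P. B. Krishna, L. Devassy, and T. K. Mathew, arXiv:2609.02456.
\bibitem{chz} L. Ciambelli, T. He, and K. M. Zurek, arXiv:2504.12282.
\bibitem{bas} M. L. W. Basso, arXiv:2611.33384.
\bibitem{gm} J. Garriga and V. F. Mukhanov, Phys. Lett. B {\bf 458}, 219 (1999).
\bibitem{bk} J. D. Brown and K. V. Kucha\v{r}, Phys. Rev. D {\bf 51}, 5600 (1995).
\bibitem{ms} C. W. Misner and D. H. Sharp, Phys. Rev. {\bf 136}, B571 (1964).
\bibitem{kod} H. Kodama, Prog. Theor. Phys. {\bf 63}, 1217 (1980).
\bibitem{hay} S. A. Hayward, Class. Quantum Grav. {\bf 15}, 3147 (1998).
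\bibitem{kuc} K. V. Kucha\v{r}, Phys. Rev. D {\bf 50}, 3961 (1994).
\bibitem{gr} I. S. Gradshteyn and I. M. Ryzhik, {\it Table of Integrals, Series, and Products}, 7th ed. (Academic Press, 2007).
\bibitem{arz} M. Arzano, arXiv:2103.07228.
\bibitem{ch} R. Courant and D. Hilbert, {\it Methods of Mathematical Physics}, Vol. II (Interscience, New York, 1962), Chap. V.
\bibitem{ctt} H. Casini, E. Test\'e, and G. Torroba, J. Phys. A {\bf 50}, 364001 (2017).
\end{thebibliography}
\end{document}
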